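# THE WAITING TIME FOR $m$ MUTATIONS IN A TISSUE WITH SPATIAL STRUCTURE AND SELECTION

Claude

*Autonomous unpublished manuscript*

How long does it take for some cell to collect $m$ mutations, when cells compete only with their neighbors and the intermediate mutants may be less fit than normal cells? For every $m$, we compute the rate from a recursion in which the tissue enters only through the eigenvalues of a random walk. The recursion is asymptotically exact on a large class of graphs, including lattices of dimension $d\ge2$, and gives the correct order when $d=1$. For neutral mutations, we reduce the problem on any homogeneous tissue to the case $m=2$.

## 1. Introduction

Since the work of Armitage and Doll [1], cancer has been modeled as the outcome of several mutations in one line of cells. The early mutations need not help the cell. Losing one copy of a tumor suppressor gene may be harmless, and other changes are costly until their partners arrive. The population must then cross a fitness plateau or a fitness valley. In a solid tissue it must do so while each cell competes only with the cells around it.

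We use the spatial Moran model. A *tissue* is a set $V$ of $N$ sites with a symmetric transition matrix $p(x,y)$. We assume it is homogeneous, meaning that $p$ is invariant under a transitive group of permutations of $V$. Each site holds one cell, with a type in $\{0,\dots,m\}$.

- A type $j$ cell at $x$ divides at rate $w_j=1-s_j$, where $s_0=0$. Its daughter replaces the cell at $y$ with probability $p(x,y)$.
- A cell of type $j-1$ mutates to type $j$ at rate $u_j>0$.

At time 0 every cell has type 0. We study the time $\tau_m$ at which type $m$ first appears.

In the well-mixed case $p\equiv1/N$, Durrett, Schmidt and Schweinsberg [9] proved that for neutral mutations $\tau_m$ is asymptotically exponential with rate $Nu_1u_2^{1/2}\cdots u_m^{1/2^{m-1}}$, provided mutations are rare and none of them fixates. Schweinsberg [16] treated the other regimes when the rates are equal. With selection, Weissman et al. [17] used a branching process approximation to predict the rate $Nu_1q_1$, where $q_m=1$ and
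$$q_j(q_j+s_j)=u_{j+1}q_{j+1}. \tag{1.1}$$
Bovier, Coquille and Smadi [4] obtained rigorous results for a well-mixed competition model with fitness differences of order one.

Much less is known in space. Komarova [13] studied $m=2$ in one dimension. Durrett and Moseley [8] studied $m=2$ in $d$ dimensions, with selection too weak to affect the answer. Advantageous mutations, which spread as growing balls, are the subject of [7, 10]. Valley crossing in subdivided populations and on networks has been explored by approximation and simulation [3, 14]. We know of no earlier theorem that gives the rate at which a lattice population crosses a plateau or valley when $m\ge3$.

The answer is suggested by the following heuristic. Let $\theta_1,\dots,\theta_N$ be the eigenvalues of $I-p$, and put
$$g_\lambda=\lambda(\lambda I+I-p)^{-1},\qquad \Lambda(\lambda)=g_\lambda(x,x)=\frac1N\sum_{i=1}^N\frac{\lambda}{\lambda+\theta_i}.$$
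A family of type $j$ cells changes size only through events on its boundary. If a fraction $\gamma_j$ of its neighbors are outsiders, it resembles a well-mixed family run at speed $\gamma_j$. The left-hand side of (1.1) should then be multiplied by $\gamma_j$, and the families that matter live for a time $1/\lambda_j$, where $\lambda_j=\gamma_j(q_j+s_j)$. On the other hand, $\gamma_j$ should be the probability that two adjacent lineages avoid each other for that long, which is about $\lambda_j/\Lambda(\lambda_j)$.

We therefore set $q_m=1$ and define $q_j,\lambda_j>0$, for $j=m-1,\dots,1$, by
$$\boxed{\;q_j+s_j=\Lambda(\lambda_j),\qquad \lambda_jq_j=u_{j+1}q_{j+1}.\;} \tag{1.2}$$
There is exactly one solution, since $\Lambda$ is continuous and increases to 1. With $j$ ranging over $1,\dots,m-1$, let
$$\nu_j=\Lambda(\lambda_j),\quad \gamma_j=\frac{\lambda_j}{\nu_j},\quad \gamma=\min_j\gamma_j,\quad s=\max_j|s_j|,\quad \ell=\log\Big(2+\frac{s}{q_1}\Big).$$
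Then (1.2) gives $\gamma_jq_j(q_j+s_j)=u_{j+1}q_{j+1}$. The tissue and all parameters except $m$ may depend on $N$. The symbols $\ll$, $\sim$ and $\asymp$ mean that, as $N\to\infty$, the ratio tends to 0, tends to 1, or stays between two positive constants.

**THEOREM 1.** *Let $m\ge2$. Assume that for some constant $b>0$ the following hold.*

(i) *$Nu_1\ll\gamma$, and $u_{j+1}\ell/\nu_j\ll\gamma$ for $1\le j<m$.*

(ii) *$s\to0$, and either $s_j\ge bs$ for all $1\le j<m$, or $bs\le\min\{q_1,\nu_1\}$.*

(iii) *$N\nu_1\gg\ell$.*

(iv) *For every $j$ with $q_j\le s$ and every $A\subset V$ with $|A|\le N/2$,*
$$\sum_{x\in A,\,y\notin A}g_{\lambda_j}(x,y)\ge b\min\{|A|,1/s\}.$$

(v) *$\Lambda(2\lambda_j)\sim2\Lambda(\lambda_j)$ for $1\le j<m$.*

*Then for every $T>0$,*
$$\lim_{N\to\infty}P\big(\tau_m>T/Nu_1q_1\big)=e^{-T}.$$

Condition (i) says that new mutants arrive slowly, and (iii) prevents fixation. Condition (ii) allows a valley of any fixed shape and any small depth, including depth zero. It also allows nearly neutral mutations of either sign. Within one valley, early stages may be governed by selection and later ones by drift.

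The last two conditions concern the tissue. Condition (iv), which is empty in the neutral case, excludes almost closed compartments in which unfit cells could take shelter. Condition (v) says that the Green function $\Lambda(\lambda)/\lambda$ varies slowly. Both follow from (i)–(iii) when the spectral gap is bounded below.

In particular, if $p\equiv1/N$ then $\gamma_j\to1$. We recover Theorem 2 of [9] and obtain a proof of the prediction (1.1). In general, Jensen's inequality gives $\Lambda(\lambda)\ge\lambda/(1+\lambda)$, so $\gamma_j\le1+o(1)$. Among the tissues covered by Theorem 1, the well-mixed one is therefore asymptotically the slowest.

Under a much weaker assumption than (v), the recursion still gives the right order.

**THEOREM 2.** *Assume* (i)–(iv) *and*

(v′) $\ \lim_{M\to\infty}\liminf_{N\to\infty}\Lambda(M\lambda_j)/\Lambda(\lambda_j)=\infty$ *for $1\le j<m$.*

*Then $E\tau_m\asymp1/Nu_1q_1$.*

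For neutral mutations there is a sharp result that needs nothing from the tissue beyond homogeneity, and that permits fixation. Let $\xi_r$ be the set of descendants at time $r$ of one cell in the neutral model, and let
$$\Psi(\varepsilon)=1-E\exp\Big(-\varepsilon\int_0^\infty|\xi_r|\,dr\Big).$$
This is the probability that the family ever acquires a mutation that occurs at rate $\varepsilon$.

**THEOREM 3.** *Suppose $s=0$. Let $\hat q_m=1$ and $\hat q_j=\Psi(u_{j+1}\hat q_{j+1})$. If $\hat q_j\ll\hat q_{j+1}$ for $1\le j<m$ and $Nu_1\hat q_1^{\,2}\ll u_2\hat q_2$, then $P(\tau_m>T/Nu_1\hat q_1)\to e^{-T}$ for every $T>0$.*

On lattices everything is explicit. Let $\beta_d$ be the probability that simple random walk on $\mathbb Z^d$ never returns to its starting point, and let $\alpha=3^{1/3}\Gamma(2/3)/\Gamma(1/3)$.

**COROLLARY 1.** *Let $p$ be simple random walk on $(\mathbb Z/L\mathbb Z)^d$, and assume* (i)–(iii)*. Then*
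$$\gamma_j\sim\begin{cases}2\nu_j,&d=1,\\ \pi/\log(1/\nu_j),&d=2,\\ \beta_d,&d\ge3.\end{cases}$$
*Theorem 1 applies when $d\ge2$, and Theorem 2 applies when $d=1$. Moreover, when $d=1$, $\Psi(\varepsilon)\sim\alpha\varepsilon^{1/3}$ for $N^{-3}\ll\varepsilon\ll1$.*

For example, let $u_j\equiv u$ and $s_j\equiv s\ge0$. The crossing rate is then $Nu$ times the entry below, where $c_m=\prod_{i=1}^{m-1}(1-2^{-i})^{2^{i-m}}$.

| | Plateau, $s=0$ | Deep valley, $s\gg q_{m-1}$ |
|---|---|---|
| $d=1$ | $(\alpha^3u)^{(1-3^{1-m})/2}$ | of order $(u/s^2)^{m-1}$ |
| $d=2$ | $c_m\big(u\log(1/u)/\pi\big)^{1-2^{1-m}}$ | $\big(u\log(1/s)/(\pi s)\big)^{m-1}$ |
| $d\ge3$ | $(u/\beta_d)^{1-2^{1-m}}$ | $\big(u/(\beta_ds)\big)^{m-1}$ |

For $m=2$, the plateau column agrees with [8] except when $d=2$. There we obtain the constant $(2\pi)^{-1/2}$, while [8] states $\pi^{-1/2}$. Our value of $\gamma_j$ is consistent with the survival probability $(\log t)/(\pi t)$ found by Bramson and Griffeath [5]. The case $d=1$ shows that (v) cannot be dropped from Theorem 1, because (1.2) gives $2^{-1/3}$ in place of $\alpha$.

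We do not treat strongly advantageous intermediate types, deep valleys whose costs $s_j$ have different orders, or the case in which $Nu_1/\gamma$ is large.

The main difficulty is to replace the boundary of a family by a multiple of its size. For the neutral voter model on $\mathbb Z^d$, Cox, Durrett and Perkins [6] did this using duality with coalescing random walks. Related results for transitive graphs are in Hermon et al. [11]. That duality is lost when fitnesses differ. We use a pointwise identity instead, in the spirit of the resolvent correctors of Kipnis and Varadhan [12].

Section 2 contains this identity, and Section 3 uses it to bound $\tau_m$ from above. Section 4 controls the occupation times of all the types and proves Theorem 2. Theorems 1 and 3 and the corollary are proved in Sections 5, 6 and 7. The letters $c$ and $C$ stand for positive constants that do not depend on $N$ and may differ at each appearance. We always take $N$ large.

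## 2. The boundary of a family

In Sections 2–5 we assume (i)–(iv), stop the process at $\tau_m$, and put $s_m=s_{m-1}$. Let $A_j$ be the set of sites of type $j$, let $X_j=|A_j|$, and let $X=N-X_0$ be the number of mutants. Write $\lambda_*=\min_j\lambda_j$.

By (i), $q_j/q_{j+1}=u_{j+1}/\lambda_j\to0$. Together with (ii), this gives
$$q_1\ll\cdots\ll q_{m-1}\ll1,\qquad \nu_j\asymp q_j+s\to0. \tag{2.1}$$
Since $\nu_j\ge1/N$ and $q_1\le C\nu_j$, condition (i) also gives
$$u_{j+1}\ll\lambda_j,\qquad u_1\ll\lambda_*,\qquad Nu_1q_1\ll\lambda_*. \tag{2.2}$$

We always have $\Lambda(\lambda)\le\Lambda(M\lambda)\le M\Lambda(\lambda)$ for $M\ge1$. The next lemma shows in particular that (v) implies (v′).

**LEMMA 2.1.** *Assume* (v)*, and fix $M>0$. Then $\Lambda(M\lambda_k)\sim M\nu_k$. Also, uniformly in $x$ and $A$,*
$$\sum_{y\in A}g_{M\lambda_k}(x,y)\le o(1)\,(\nu_k|A|)^{1/2}.$$

PROOF. Let $a_i=\lambda_k/(\lambda_k+\theta_i)$. Then
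$$\frac1N\sum_ia_i^2\le\frac1N\sum_i\frac{2a_i^2}{1+a_i}=2\Lambda(\lambda_k)-\Lambda(2\lambda_k)=o(\nu_k).$$
The eigenvalues of $g_{M\lambda_k}$ are $Ma_i/(1+(M-1)a_i)=Ma_i+O(a_i^2)$, which gives the first claim. By homogeneity, $\sum_yg_{M\lambda_k}(x,y)^2$ is the average of their squares, which is $o(\nu_k)$. Now use the Cauchy–Schwarz inequality. □

Given $\mu>0$, let $H=1/\Lambda(\mu)$ and $h=Hg_\mu$. The matrix $h$ is symmetric and positive definite, with nonnegative entries, unit diagonal and row sums $H$. In particular $h\le1$. For disjoint sets $A$ and $A'$, each a union of some of the $A_j$, define
$$B(A,A')=\sum_{x\in A,\,y\in A'}p(x,y),\qquad Q(A,A')=\sum_{x\in A,\,y\in A'}h(x,y).$$
Write $B_k=B(A_k,A_k^c)$ and $Q_k=Q(A_k,A_k^c)$. Changing the type of one cell changes $Q(A,A')$ by at most $H$, and
$$X_k(H-X_k)\le Q_k\le HX_k. \tag{2.3}$$

Let $\mathcal G$ be the generator of the process, $\mathcal R$ its replacement part, and $\mathcal R_0$ the replacement part when all $w_j=1$.

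**LEMMA 2.2.** *We have*
$$\mathcal R_0Q(A,A')=2\mu Q(A,A')-2B(A,A').$$
*If $\mathcal R'$ is obtained by multiplying each rate of $\mathcal R_0$ by a factor in $[1-\varepsilon,1+\varepsilon]$, then*
$$|\mathcal R'Q_k-2\mu Q_k+2B_k|\le2\varepsilon HB_k. \tag{2.4}$$

PROOF. Let $\chi(x,y)=1_A(x)1_{A'}(y)$, which vanishes on the diagonal. Let $\Delta$ be the generator of two independent rate one walks with kernel $p$. For $x\ne y$ we have $\mathcal R_0\chi(x,y)=\Delta\chi(x,y)$ and $\Delta h(x,y)=2\mu h(x,y)$. Since $\Delta$ is symmetric,
$$\mathcal R_0Q(A,A')=\sum_{x,y}\chi\,\Delta h-\sum_x\Delta\chi(x,x)=2\mu Q(A,A')-2B(A,A').$$
For (2.4), note that under $\mathcal R_0$ the events that change $A_k$ have total rate $2B_k$. □

## 3. An upper bound on the waiting time

**PROPOSITION 3.1.** *Assume* (v′)*. There is a $c>0$ such that, for every initial configuration and every $t\ge0$,*
$$P(\tau_m>t+1/\lambda_*)\le\exp\Big(-cNu_1q_1t-c\sum_{k=1}^{m-1}q_kX_k(0)\Big).$$

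PROOF. Choose $R\ge1$ with $R\nu_k\ge3s$ for all $k$. Define $Q_k$ using $\mu=M\lambda_k$, where by (v′) the constant $M$ can be chosen so that $R\nu_kH\le1/4$. Put
$$Y_k=X_k-R\nu_kQ_k.$$
Then $\frac34X_k\le Y_k\le X_k$, and adding a cell to $A_k$ increases $Y_k$ by an amount in $[\frac34,\frac54]$. Since $\mathcal RX_k\ge-2sB_k$, (2.4) gives
$$\mathcal RY_k\ge\nu_kB_k-M\lambda_kX_k. \tag{3.1}$$

Let $t'=t+1/\lambda_*$ and $\rho(r)=\min\{1,\lambda_*(t'-r)\}$ for $0\le r\le t'$. For a small constant $\varepsilon$, put $a_0=0$ and $a_k(r)=q_k(\varepsilon\rho(r))^{m-k}$ for $1\le k\le m$. By (1.2), for $1\le k<m$,
$$\lambda_ka_k\le\varepsilon u_{k+1}a_{k+1},\qquad |a_k'|\le m\varepsilon u_{k+1}a_{k+1}. \tag{3.2}$$
Let $F=\exp(-\sum_{k=1}^{m-1}a_kY_k)$ before $\tau_m$, and $F=0$ from then on.

We use $e^{-x}-1\le-x+x^2$ for $|x|\le1$, together with (3.1) and $a_k\le C\varepsilon\nu_k$. For small $\varepsilon$ these give
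$$\mathcal RF\le F\sum_k\big(-a_k\mathcal RY_k+Ca_k^2B_k\big)\le MF\sum_k\lambda_ka_kX_k.$$
Since $a_k\le\varepsilon a_{k+1}$, a mutation from type $k$ to type $k+1$ lowers $F$ by at least $a_{k+1}F/4$. So by (3.2), if $\varepsilon$ is small enough,
$$(\partial_r+\mathcal G)F\le-\frac F8\sum_{k=0}^{m-1}u_{k+1}a_{k+1}X_k.$$
For $r\le t$, (1.2), (2.1) and (2.2) show that every coefficient $u_{k+1}a_{k+1}$ is at least $\varepsilon^mu_1q_1$. Hence $EF(t')\le F(0)\exp(-\varepsilon^mNu_1q_1t/8)$. Finally, $F(t')=1\{\tau_m>t'\}$. □

## 4. Occupation times and the proof of Theorem 2

It is enough to prove Theorems 1 and 2 along a subsequence of any given subsequence. We may therefore suppose that each type $1\le k<m$ is either *deep*, meaning $s\gg q_k$, or *shallow*, meaning $s=O(q_k)$. By (2.1), $\nu_k\asymp s$ for deep types and $\nu_k\asymp q_k$ for shallow ones. If any type is deep, then type 1 is deep and $s_j\ge bs$ for all $j\ge1$.

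A large group of unfit cells shelters its members, and one mutant type can grow at the expense of another. A single weight will control both effects. Given a positive function $Z$ of the configuration, let $\mathcal R^Z$ be $\mathcal R$ with each rate multiplied by the ratio of the new value of $Z$ to the old. Then
$$\mathcal R(Z\phi)=Z\,\mathcal R^Z\phi+\phi\,\mathcal RZ. \tag{4.1}$$

Our weight is a perturbation of the square root of $\prod_jw_j^{-X_j}$. Without mutation this product is a martingale, a fact that underlies Maruyama's observation [15] that fixation probabilities do not depend on spatial structure.

**LEMMA 4.1.** *Suppose some type is deep, and let $\bar\lambda$ be the largest $\lambda_k$ among the deep types. There is a function $Z$ with $e^{csX}\le Z\le e^{CsX}$ that changes by a factor $1+O(s)$ at every transition and satisfies, when $X\le N/2$,*
$$\mathcal RZ\le-c\bar\lambda\min\{1,sX\}Z,\qquad \mathcal R^ZX_k\le0\quad(1\le k<m).$$

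PROOF. Define $Q_0$ using $\mu=\bar\lambda$, so that $H\asymp1/s$. For a small constant $\delta$, let
$$\log Z=\sum_{j\ge1}z_jX_j-\delta s^2Q_0,\qquad z_j=-\tfrac12\log w_j-\tfrac18bs.$$
We have $s_j/4\le z_j\le s_j/2$ and $0\le Q_0\le HX$. This gives the bounds on $Z$ and on its jumps.

Consider two sites $x$ and $y$, and divide all rates by $p(x,y)$. If they hold mutants of types $i$ and $j$, then under $\mathcal R^Z$ each replaces the other at rate $\sqrt{w_iw_j}$. If they hold types $j$ and 0, the mutant wins at rate $\sqrt{w_j}\,e^{-bs/8}(1+O(\delta s))$ and loses at rate $\sqrt{w_j}\,e^{bs/8}(1+O(\delta s))$. Thus $\mathcal R^ZX_k\le0$ when $\delta$ is small.

Next we compute $\mathcal RZ/Z$. A pair of mutants contributes $2\sqrt{w_iw_j}-w_i-w_j\le0$. If $\delta$ were zero, a pair of types $j$ and 0 would contribute
$$w_j(e^{z_j}-1)+e^{-z_j}-1=-z_j(s_j-z_j)+O(s^3)\le-b^2s^2/9.$$
The jumps of $\delta s^2Q_0$ are $O(\delta s)$, so including this term adds
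$$-\delta s^2\mathcal R_0Q_0+O(\delta s^2)B_0=-2\delta s^2\bar\lambda Q_0+O(\delta s^2)B_0.$$
For small $\delta$ we conclude that $\mathcal RZ\le-2\delta s^2\bar\lambda Q_0Z$. By (iv), $s^2Q_0\ge c\min\{1,sX\}$. □

If no type is deep, set $Z\equiv1$.

Call a constant $K>0$ *admissible* if, for some constant $M_K\ge1$, we have $\Lambda(\lambda_k/M_K)\le q_k/2K$ for all shallow $k$. Small $K$ are always admissible. Under (v), every $K$ is admissible by Lemma 2.1. Fix an admissible $K$, on which constants may now depend, and let
$$\sigma=\inf\{r: Z\ge e^{2\ell},\ \text{or } q_kX_k\ge K\text{ for some shallow }k\}.$$
Before $\sigma$ we have $X_j\le C\ell/\nu_j$ for $1\le j<m$. Let $J=\sum_{j=0}^{m-1}u_{j+1}X_j$ be the total mutation rate. By (i), (iii) and (2.1), before $\sigma$,
$$X=o(N),\qquad sJ=o(\lambda_*). \tag{4.2}$$

**LEMMA 4.2.** *For $1\le k<m$ there is a function $\phi_k$ with $cX_k\le\phi_k\le2X_k$ up to and including time $\sigma$, such that before $\sigma$,*
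$$\mathcal G(Z\phi_k)\le-c\lambda_kZX_k+Cu_kZX_{k-1}.$$

PROOF. Write $\nu=\nu_k$. Define $Q_k$ using $\mu=\lambda_k/M_K$, so that $1\le\nu H\le M_K$. For constants $R$ large and $\delta$ small, put
$$W=e^{-R\nu X_k},\qquad \psi=\frac{1-W}{R\nu}-\delta\nu W^2Q_k.$$
The first term lies between $X_kW$ and $X_k$. By (2.3), $X_kW/2\le\psi\le X_k$ when $\delta$ is small. The jumps of $\psi$ are bounded by a constant.

Under $\mathcal R^Z$, the count $X_k$ moves up and down at rates $B_k(1+O(s))$, and $s\le C\nu$. So for $R$ large,
$$\mathcal R^Z\,\frac{1-W}{R\nu}=WB_k\big(-R\nu+O(s)+o(\nu)\big)\le-\nu WB_k.$$
In the same way, $|\mathcal R^ZW^2|\le C\nu^2W^2B_k$. The jumps of $W^2$ are $O(\nu W^2)$, so the product rule, (2.3) and (2.4) give
$$\mathcal R^Z(W^2Q_k)\ge2\mu W^2Q_k-C(1+\nu X_k)W^2B_k\ge2\mu W^2Q_k-CWB_k.$$
Taking $\delta$ small and using (2.3) again,
$$\mathcal R^Z\psi\le-2\delta\nu\mu W^2Q_k\le-c\lambda_kX_k1\{X_k\le H/2\}. \tag{4.3}$$

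If $k$ is shallow, take $\phi_k=\psi$. Admissibility gives $X_k\le H/2$ before $\sigma$. If $k$ is deep, take $\phi_k=\psi+X_k$. In this case $X_k>H/2$ implies $sX\ge c$, and hence $\mathcal RZ\le-c\lambda_kZ$. In both cases, (4.1), (4.3) and Lemma 4.1 give
$$\mathcal R(Z\phi_k)\le-c\lambda_kZX_k.$$

Mutations contribute at most $CZ(sJX_k+u_{k+1}X_k+u_kX_{k-1})$. The first two terms are $o(\lambda_k)ZX_k$, by (4.2) and (2.2). □

For $T>0$, let
$$t=T/Nu_1q_1,\qquad \zeta=t\wedge\tau_m\wedge\sigma,\qquad \langle Y\rangle=E\int_0^\zeta Y(r)\,dr.$$

**PROPOSITION 4.1.** *With $C$ independent of $T$, we have for $1\le k<m$*
$$\lambda_kq_k\langle ZX_k\rangle+q_kEX_k(\zeta)\le CT. \tag{4.4}$$
*Also, $P(Z(\zeta)\ge e^{2\ell})\to0$, uniformly for bounded $T$.*

PROOF. If some type is deep, Lemma 4.1 and (4.2) give
$$\mathcal GZ\le-c\bar\lambda Z\,1\{sX\ge1\}+CsJ. \tag{4.5}$$
Since $Z(\zeta)\ge1=Z(0)$, Dynkin's formula yields $\langle Z\rangle\le Ct$. This bound is trivial if no type is deep. Thus $u_1q_1\langle ZX_0\rangle\le CT$.

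By Lemma 4.2 and Dynkin's formula,
$$EX_k(\zeta)+\lambda_k\langle ZX_k\rangle\le Cu_k\langle ZX_{k-1}\rangle.$$
Multiply by $q_k$. Since $u_kq_k=\lambda_{k-1}q_{k-1}$ for $k\ge2$, (4.4) follows by induction.

For the last claim we may assume type 1 is deep. By (4.4), $\langle J\rangle\le CT/q_1$. Then (4.5) gives $EZ(\zeta)\le1+CTs/q_1$, which is $o(e^{2\ell})$. □

PROOF OF THEOREM 2. Proposition 3.1 and (2.2) give $E\tau_m\le C/Nu_1q_1$. For the other direction, Proposition 4.1 gives
$$P(\tau_m\le t)\le u_m\langle X_{m-1}\rangle+P(\zeta=\sigma)\le CT+o(1).$$
Taking $T$ small shows that $E\tau_m\ge c/Nu_1q_1$. □

## 5. Proof of Theorem 1

We now assume (v). Fix $K$ and $T_0$. Constants may depend on both, and all estimates are uniform in $T\le T_0$. Let
$$F=\exp\Big(-\sum_{k=1}^{m-1}q_kX_k\Big)$$
before $\tau_m$, and $F=0$ from then on. We will show that, on average, $F$ decays at rate $Nu_1q_1$. Errors will be measured against
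$$S=Nu_1q_1+\sum_{k=1}^{m-1}\big(q_k\nu_kB_k+\lambda_kq_kX_k\big).$$
By (1.2) and (2.2),
$$q_k\big(u_kX_{k-1}+u_{k+1}X_k+u_1X_k\big)\le CS. \tag{5.1}$$

**LEMMA 5.1.** $\langle S\rangle\le C$.

PROOF. Define $Q_k$ using $\mu=M\lambda_k$, with $M$ a constant for which $2sH\le1$. By (2.3) and (2.4),
$$\mathcal GQ_k\le2\mu HX_k-B_k+H(u_kX_{k-1}+u_{k+1}X_k).$$
Now $\langle\mathcal GQ_k\rangle=EQ_k(\zeta)\ge0$ and $\nu_kH\le1$. Multiplying by $q_k\nu_k$ and using (4.4), we get $q_k\nu_k\langle B_k\rangle\le C$. The remaining terms of $\langle S\rangle$ are bounded by $T_0$ and by (4.4). □

Let $A_k'$ be the set of mutants whose type is not $k$, and let $B_k'=B(A_k,A_k')$. The next lemma shows that mutants of different types give each other a negligible amount of help.

**LEMMA 5.2.** *For $2\le k<m$, $sq_k\langle B_k'\rangle\to0$.*

PROOF. If no type is deep, then $s=O(q_1)=o(\nu_k)$, and Lemma 5.1 suffices. Otherwise all $s_j\ge0$. Let $Q'=Q(A_k,A_k')$, defined using $\mu=M\lambda_k$. By Lemma 2.1, $\nu_kH\sim1/M$.

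Consider the replacements that change $Q'$ but not $A_k$. Those with a type 0 parent occur at their neutral rate. Those with a mutant parent increase $Q'$ and occur at no more than their neutral rate. So Lemma 2.2 gives
$$\mathcal GQ'\le2\mu Q'-2B_k'+H\big(2sB_k+u_kX_{k-1}+u_{k+1}X_k+u_1X_k\big).$$
Since $\langle\mathcal GQ'\rangle\ge0$, (5.1) and Lemma 5.1 yield
$$sq_k\langle B_k'\rangle\le sq_k\mu\langle Q'\rangle+C/M,$$
with $C$ independent of $M$. By Lemma 2.1 and $s\le C\nu_k$,
$$s\mu Q'\le o(1)\,\lambda_kX_k\,\frac{s}{\nu_k}(\nu_kX)^{1/2}\le o(1)\,\lambda_kX_k(sX)^{1/2}\le o(1)\,\lambda_kX_kZ.$$
Apply (4.4), let $N\to\infty$, and then let $M\to\infty$. □

We can now replace the boundary $B_k$ by $\gamma_kX_k$.

**LEMMA 5.3.** *For $1\le k<m$, $\big\langle F\,(q_k\nu_kB_k-\lambda_kq_kX_k)\big\rangle\to0$.*

Before proving this, we compute $\mathcal GF$. Take a pair of sites with types $j<k$. When type $k$ wins, $-\log F$ increases by an amount $a=q_k(1+o(1))$, by (2.1). The pair therefore contributes to $\mathcal GF/F$ its weight $p(x,y)$ times
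$$w_k(e^{-a}-1)+w_j(e^a-1)=q_k\nu_k-s_jq_k+o(q_k\nu_k).$$
Note that $q_j\nu_j\ll q_k\nu_k$ when $1\le j<k$. Mutations of type $k\ge1$ cells contribute $-\lambda_kq_kX_k(1+o(1))$. By (4.2), mutations of type 0 cells contribute $-Nu_1q_1(1+o(1))$. Thus, before $\zeta$,
$$\frac{\mathcal GF}{F}=-Nu_1q_1+\sum_{k=1}^{m-1}\big(q_k\nu_kB_k-\lambda_kq_kX_k\big)+O\Big(\sum_{k=2}^{m-1}sq_kB_k'\Big)+o(S). \tag{5.2}$$
In particular, $|\mathcal GF|\le CFS$.

PROOF OF LEMMA 5.3. Let $D=q_k\nu_kQ_k$, with $\mu=M\lambda_k$. For large $N$, $D\le2q_kX_k/M$, so $FD\le2/M$. The jumps of $D$ are at most $2q_k/M$.

Write $\mathcal G(FD)$ as $D\,\mathcal GF$ plus the sum, over transitions, of the rate times the new value of $F$ times the jump of $D$. The first term is $O(S/M)$. By (5.1), so is the part of the sum that comes from mutations.

For a replacement between types $k$ and $j$, the rate times the new value of $F$ equals the neutral rate times $F\,(1+O(s+q_k+q_j))$, where $q_j$ is omitted if $j=0$. Since $q_jq_k\le q_j^2+q_k^2$, these errors also add up to $O(S/M)$. Lemma 2.2 now gives
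$$\mathcal G(FD)=2Fq_k\nu_k(\mu Q_k-B_k)+O(S/M),$$
with a constant independent of $M$. By Dynkin's formula and Lemma 5.1,
$$\big\langle Fq_k\nu_k(\mu Q_k-B_k)\big\rangle=O(1/M). \tag{5.3}$$

Before $\sigma$ we have $(\nu_kX_k)^{1/2}\le CZ$, whether $k$ is deep or shallow. So by Lemma 2.1,
$$\nu_k\mu Q_k=\nu_k\mu H\Big(X_k-\sum_{x,y\in A_k}g_\mu(x,y)\Big)=\lambda_kX_k+o(\lambda_kX_kZ).$$
Insert this in (5.3) and use (4.4). Then let $N\to\infty$, followed by $M\to\infty$. □

PROOF OF THEOREM 1. By (5.2) and Lemmas 5.1–5.3,
$$EF(\zeta)=1-Nu_1q_1\langle F\rangle+o(1).$$
Let $f(T)=E[F(t);\,t<\tau_m\wedge\sigma]$. If $\zeta=\sigma$, then either $F(\zeta)\le e^{-K}$ or $Z(\zeta)\ge e^{2\ell}$. Proposition 4.1 therefore gives
$$\Big|f(T)-1+\int_0^Tf(x)\,dx\Big|\le e^{-K}+o(1).$$
Solving this linear equation, we find that $|f(T)-e^{-T}|\le2e^{-K}+o(1)$ on $[0,T_0]$.

Let $\bar f(T)=P(t<\tau_m\wedge\sigma)$. We have $1-F\le\sum_kq_kX_k$ before $\tau_m$, so (4.4) and (2.2) give
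$$\int_0^{T_0}|\bar f-f|\,dT\le CNu_1q_1/\lambda_*\to0.$$
Since $\bar f$ is monotone, $\limsup_N|\bar f(T)-e^{-T}|\le2e^{-K}$ for $0<T<T_0$.

Clearly $P(\tau_m>t)\ge\bar f(T)$. Applying Proposition 3.1 at time $\sigma$ gives
$$P(\tau_m>t+1/\lambda_*)\le\bar f(T)+e^{-cK}+o(1),$$
where $c$ does not depend on $K$. Since $Nu_1q_1/\lambda_*\to0$, and $K$ and $T_0$ are arbitrary, the theorem follows. □

## 6. Proof of Theorem 3

Construct the neutral process from independent Poisson processes. Arrows from $x$ to $y$ occur at rate $p(x,y)$. At each site, $j$-marks occur at rate $u_j$ and turn type $j-1$ into type $j$.

Let $\eta_j(t)$ be the set of sites $x$ such that some line of descent starting from $x$ at time 0 meets marks $j+1,\dots,m$, in that order, by time $t$. Then $\eta_j(t)\subset\eta_{j+1}(t)$, $\eta_m(t)=V$, and $\{\tau_m\le t\}=\{\eta_0(t)\ne\varnothing\}$. Put
$$\pi_j(t)=P(x\in\eta_j(t)),\qquad f_j(t,A)=P(A\cap\eta_j(t)\ne\varnothing).$$
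We let $\mathcal R_0$ act on functions of a set $A$ by regarding $A$ as one family of cells.

**LEMMA 6.1.** *For $0\le j<m$,*
$$\big|\partial_tf_j-\mathcal R_0f_j-u_{j+1}\pi_{j+1}|A|(1-f_j)\big|\le u_{j+1}|A|\sqrt{\pi_j\pi_{j+1}}.$$

PROOF. We first show that the events $\{x\in\eta_{j+1}(t)\}$ and $\{y\in\eta_{j+1}(t)\}$ are negatively correlated for $x\ne y$. This is a version of Lemma 1 of Arratia [2].

Give the cells at $x$ and $y$ type $j+1$. Consider the conditional probabilities of the two events given the arrows and marks up to time $r$. These are bounded martingales of finite variation. Each depends only on the corresponding family and cannot decrease when that family gains a cell. They jump together only when one family takes a site from the other, and then the jumps have opposite signs. Their product is thus a supermartingale, which proves the claim.

It follows that $Y=|A\cap\eta_{j+1}(t)|$ has variance at most $|A|\pi_{j+1}$. Conditioning on the first arrow or mark gives
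$$\partial_tf_j=\mathcal R_0f_j+u_{j+1}E[Y;\,A\cap\eta_j(t)=\varnothing].$$
The indicator of $\{A\cap\eta_j(t)=\varnothing\}$ has variance at most $f_j\le|A|\pi_j$. Apply the Cauchy–Schwarz inequality to its covariance with $Y$. □

Let $\varepsilon_j=u_{j+1}\hat q_{j+1}$ and $t_j=\hat q_j/\varepsilon_j$. The function $\Psi$ is increasing and $\Psi(\varepsilon)/\varepsilon$ is decreasing. Hence $\varepsilon'\sim\varepsilon$ implies $\Psi(\varepsilon')\sim\Psi(\varepsilon)$. Since $\hat q_j<\hat q_{j+1}$, it also follows that $t_1\ge\cdots\ge t_{m-1}$.

**LEMMA 6.2.** *For $1\le j<m$, $\pi_j(\infty)\sim\hat q_j$, and $\pi_j(t)\sim\hat q_j$ whenever $t\gg t_j$.*

PROOF. Let $F_\varepsilon(t,A)=1-E\exp(-\varepsilon\int_0^t|\xi_r|\,dr)$, where the family starts from $A$. It solves
$$\partial_tF_\varepsilon=\mathcal R_0F_\varepsilon+\varepsilon|A|(1-F_\varepsilon).$$
Write $F_\varepsilon(t)$ when $|A|=1$. Since $F_\varepsilon(\infty,A)\le|A|\Psi(\varepsilon)$, the Markov property gives $\Psi(\varepsilon)-F_\varepsilon(t)\le\Psi(\varepsilon)F_\varepsilon'(t)/\varepsilon$. Therefore
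$$F_\varepsilon(t)\ge\Psi(\varepsilon)\big(1-e^{-\varepsilon t/\Psi(\varepsilon)}\big). \tag{6.1}$$

We argue by downward induction, starting from $\pi_m\equiv1$. Put
$$\varepsilon^+=u_{j+1}\pi_{j+1}(\infty),\qquad \varepsilon^-=u_{j+1}\pi_{j+1}(t/2),\qquad \delta=\sqrt{\pi_j(\infty)/\pi_{j+1}(\infty)}\le1.$$
By the induction hypothesis, $\varepsilon^\pm\sim\varepsilon_j$. Lemma 6.1 gives
$$\partial_rf_j\le\mathcal R_0f_j+\varepsilon^+|A|(1+\delta-f_j).$$
By the maximum principle, $f_j\le(1+\delta)F_{\varepsilon^+}$, so $\pi_j(\infty)\le(1+\delta)\Psi(\varepsilon^+)$. Because $\hat q_j\ll\hat q_{j+1}$, this forces $\delta\to0$. Thus $\pi_j(\infty)\le(1+o(1))\hat q_j$.

At times $r\ge t/2$, Lemma 6.1 also gives
$$\partial_rf_j\ge\mathcal R_0f_j+\varepsilon^-|A|(1-\delta\varepsilon^+/\varepsilon^--f_j).$$
Hence $\pi_j(t)\ge(1-o(1))F_{\varepsilon^-}(t/2)$, which is asymptotic to $\hat q_j$ by (6.1). □

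PROOF OF THEOREM 3. By hypothesis we can choose $t_0$ with $t_1\ll t_0\ll1/Nu_1\hat q_1$. The martingale $|\xi_r|$ is bounded by $N$, so it survives forever with probability at least $1/N$. Thus $N\hat q_1\ge1$, and $u_1t_0\to0$.

Counting 1-marks gives $\pi_0(r)\le u_1r\pi_1(r)$. Lemma 6.1 with $j=0$ and $A=V$ then shows that, uniformly for $r\le t_0$,
$$\frac{d}{dr}P(\tau_m\le r)=Nu_1\pi_1(r)\big(P(\tau_m>r)+o(1)\big).$$
By Lemma 6.2, $\int_0^{t_0}\pi_1(r)\,dr\sim\hat q_1t_0$. Hence $P(\tau_m\le t_0)\sim Nu_1\hat q_1t_0$.

Take $n\sim T/(Nu_1\hat q_1t_0)$ consecutive time intervals of length $t_0$. Call an interval successful if some line of descent meets marks $1,\dots,m$ in order within it. The intervals are independent, so the probability that none is successful is $P(\tau_m>t_0)^n\to e^{-T}$.

A successful interval implies $\tau_m\le nt_0$. Conversely, suppose $\tau_m\le nt_0$ and no interval is successful. Then some 1-mark is followed by marks $2,\dots,m$ along a line of descent, but not within its own interval. The expected number of such 1-marks is
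$$nNu_1\int_0^{t_0}\big(\pi_1(\infty)-\pi_1(r)\big)\,dr\to0.$$
Therefore $P(\tau_m>nt_0)\to e^{-T}$. □

## 7. Proof of Corollary 1

By (iii) and (2.1), $\nu_j\to0$ and $N\nu_j\to\infty$. In particular $\lambda_j\to0$. The eigenvalues of $I-p$ are $1-d^{-1}\sum_i\cos(2\pi k_i/L)$, for $k\in(\mathbb Z/L\mathbb Z)^d$. Write $\Lambda(\lambda)=1/N+\lambda G(\lambda)$, and compare the sum defining $G$ with an integral as $\lambda\to0$.

- If $d\ge3$, then $G(\lambda)\to1/\beta_d$.
- If $d=2$, then $G(\lambda)=\pi^{-1}\log\min\{1/\lambda,N\}+O(1)$. The condition $N\Lambda(\lambda)\to\infty$ forces $\lambda\ge1/(N\log N)$, so $G(\lambda)\sim\pi^{-1}\log(1/\lambda)$.
- If $d=1$, then $G\le CN$. So $N\Lambda(\lambda)\to\infty$ forces $\lambda N^2\to\infty$, and then $G(\lambda)\sim(2\lambda)^{-1/2}$.

These estimates give the values of $\gamma_j$, condition (v) for $d\ge2$, and condition (v′) for $d=1$.

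To check (iv), let $n=\min\{\lceil\lambda_j^{-1/2}\rceil,L\}$. The local central limit theorem, applied at times in $[1/\lambda_j,2/\lambda_j]$, gives $g_{\lambda_j}(x,y)\ge cn^{-d}$ whenever $x$ and $y$ lie in a common box of side $n$. Taking $x=y$ shows that $n^d\ge c/\nu_j$, which is at least $c/2s$ when $q_j\le s$.

Let $|A|\le N/2$. If $A$ has density at most $3/4$ in every such box, the sum in (iv) is at least $c|A|$. Otherwise, move a box one step at a time from a position with density above $3/4$ to one with density at most $1/2$. Each step changes the density by at most $1/n$, so some box has density in $[1/2,3/4]$. That box alone contributes at least $cn^d\ge c/s$. This proves (iv), after decreasing $b$ if necessary.

Finally, Durrett and Moseley [8] show that for the nearest neighbor voter model on $\mathbb Z$ started from one site,
$$1-E\exp\Big(-\varepsilon\int_0^\infty|\xi_r|\,dr\Big)\sim\alpha\varepsilon^{1/3}\qquad\text{as }\varepsilon\to0.$$
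The family sizes on $\mathbb Z$ and on the cycle can be coupled to agree until they reach $N$, an event of probability $1/N$. Hence $\Psi(\varepsilon)\sim\alpha\varepsilon^{1/3}$ when $N^{-3}\ll\varepsilon\ll1$. □
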